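# A short proof of the asymptotic expansion of the zeros of Paley–Wiener extremals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi_p$ be the function of least $L^p(\mathbb R)$ norm among the entire functions $f$ of exponential type at most $\pi$ with $f(0)=1$. Bondarenko, Ortega-Cerdà and Seip proved that its positive zeros have a complete asymptotic expansion in odd powers of $n+\frac1p-\frac12$. We give a short proof by classical function theory. The Cauchy transform of $|\varphi_p|^p$ satisfies a first-order linear differential equation. One Riemann map turns this transform into an exact phase function for the zeros, and the Poisson formula then gives all orders of the expansion at once. We also show that the series converges only for $p=1$ and $p=2$.

## 1. Introduction

Fix $1\le p<\infty$. Let $PW^p$ be the space of entire functions of exponential type at most $\pi$ that belong to $L^p(\mathbb R)$. Let $\varphi=\varphi_p$ be the unique minimizer in
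$$
m=\min\Big\{\int_{\mathbb R}|f(t)|^p\,dt:\ f\in PW^p,\ f(0)=1\Big\}.
$$
Denote its positive zeros by $\tau_1<\tau_2<\cdots$, and put
$$
c_n=n+\frac1p-\frac12 .
$$

**Theorem 1.** *There are real numbers $a_0,a_1,\dots$, depending on $p$, such that for every integer $M\ge0$,*
$$
\tau_n=c_n+\sum_{k=0}^{M}\frac{a_k}{c_n^{2k+1}}+O_{p,M}\big(c_n^{-2M-3}\big).
$$

### Previous work

Brevig, Chirre, Ortega-Cerdà and Seip [BCOS] established the basic properties of $\varphi_p$. In particular, its zeros are real, simple, uniformly discrete and uniformly dense. For $p=2$ one has $\tau_n=n$. For $p=1$, Bondarenko, Ortega-Cerdà, Radchenko and Seip [BORS] proved Theorem 1 with a convergent series, and found its radius of convergence and the signs of its coefficients.

For $1<p<\infty$, Theorem 1 is the main result of Bondarenko, Ortega-Cerdà and Seip [BOS, Theorem 1.1]. Their proof has two stages.

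1. Fourier analysis of a gamma quotient and a convex minimization in a weighted Hilbert space give $(\tau_n-c_n)\in\ell^2$.
2. A nonlinear operator on sequences is inverted, using estimates for its infinite Jacobian matrix. An induction through a scale of weighted sequence spaces then gains one order at a time.

This is the only proof for $1<p<\infty$ that I know of. The authors of [BOS] also announce an alternative method, without describing it. I have not seen that method and cannot compare it with the one below.

### What is new

The main contribution of this paper is the proof of Theorem 1 in Sections 2–5. It needs no approximate solution, no preliminary localization or separation of the zeros, no operators on sequence spaces, and no induction on $M$. It treats all $1\le p<\infty$ together and uses no result of [BOS] or [BORS].

The plan is to construct a function $\theta$, holomorphic in the right half-plane outside a disc, that satisfies the exact identity
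$$
\theta(\tau_n)=c_n .
$$
Its real part is bounded below and decays rapidly along the imaginary axis. The Poisson formula therefore expands $\theta(x)$ in odd powers of $x$, and it remains to invert this expansion.

The construction also gives the following complement, proved in Section 6. The divergence assertion appears to be new.

**Theorem 2.** *The series $\sum_{k\ge0}a_kx^{2k+1}$ has positive radius of convergence if and only if $p=1$ or $p=2$.*

Several ingredients have classical models. The difference quotient in Lemma 3 is modelled on the derivation of differential equations for orthogonal polynomials; compare [CI]. Describing extremal functions by conformal maps is in the spirit of the comb maps of Akhiezer and Levin; see [EY]. The injectivity argument in Lemma 4 is that of Noshiro and Warschawski. Holomorphic powers of $\varphi$ in a half-plane were already used in [BCOS, Section 2].

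### What is used

We use three basic facts about $\varphi$, all from [BCOS, Sections 1 and 3].

* **(P1)** $\varphi(z)=\prod_{j\ge1}(1-z^2/\tau_j^2)$, with $0<\tau_1<\tau_2<\cdots$.
* **(P2)** The type of $\varphi$ is exactly $\pi$. (Otherwise a dilation would decrease its norm.)
* **(P3)** $\int_{\mathbb R}f\,|\varphi|^{p-2}\varphi\,dt=m\,f(0)$ for every $f\in PW^p$. (This is the first variation in the direction $f-f(0)\varphi$.)

We also use the following textbook results.

* Functions in $PW^p$ are bounded on $\mathbb R$, and $PW^p$ is closed under differentiation [B]. In particular, $|\varphi|^p$ is Lipschitz on $\mathbb R$.
* (Plemelj) The Cauchy integral of an integrable Lipschitz function on $\mathbb R$ extends continuously from the upper half-plane to $\mathbb R$ [M].
* (Carathéodory) A Riemann map of a Jordan domain in the sphere extends to a homeomorphism of the closures [P].
* (Herglotz) If $u$ is harmonic and bounded below in $\operatorname{Re}\zeta>0$, and continuous in $\operatorname{Re}\zeta\ge0$, then there is $\alpha\ge0$ such that
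$$
u(\xi)=\alpha\xi+\frac1\pi\int_{\mathbb R}\frac{\xi\,u(it)}{\xi^2+t^2}\,dt,\qquad \xi>0. \tag{1}
$$
See [G, Chapter I].

Throughout, $\mathbb H$ is the open upper half-plane and $\mathbb D$ is the open unit disc. Powers, $\operatorname{Log}$ and $\operatorname{Arg}$ denote principal branches. We put $\tau_0=0$ and $I_n=(\tau_n,\tau_{n+1})$ for $n\ge0$.

## 2. A differential equation

For $z\in\mathbb H$ define
$$
C(z)=\int_{\mathbb R}\frac{|\varphi(t)|^p}{t-z}\,dt,\qquad
H(z)=\frac1{\pi i}\Big(C(z)+\frac mz\Big),\qquad N(z)=z^2H(z).
$$
Clearly $|H(z)|\le m/\operatorname{Im}z$. By Plemelj's theorem, $H$ extends continuously to $\mathbb R\setminus\{0\}$. Since $\operatorname{Re}\big(C/(\pi i)\big)$ is the Poisson integral of $|\varphi|^p$,
$$
\operatorname{Re}H(x)=|\varphi(x)|^p,\qquad x\in\mathbb R\setminus\{0\}. \tag{2}
$$

**Lemma 3.** *The function $N$ has positive real part in $\mathbb H$ and is real on the positive imaginary axis. Moreover,*
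$$
H'(z)=p\,\frac{\varphi'(z)}{\varphi(z)}\,H(z)+\frac{im}{\pi z^2},\qquad z\in\mathbb H. \tag{3}
$$

*Proof.* Since $m=\int|\varphi|^p$, we have
$$
N(z)=\frac1{\pi i}\int_{\mathbb R}\frac{tz}{t-z}\,|\varphi(t)|^p\,dt,
\qquad
\operatorname{Re}N(z)=\frac{\operatorname{Im}z}{\pi}\int_{\mathbb R}\frac{t^2|\varphi(t)|^p}{|t-z|^2}\,dt>0 .
$$
Because $\varphi$ is even, $\operatorname{Im}N(iy)$ is the integral of an odd function and vanishes.

Fix $z\in\mathbb H$ and put $\lambda=\varphi'(z)/\varphi(z)$. The function
$$
f(t)=\frac{\varphi'(t)-\lambda\varphi(t)}{t-z}
$$
belongs to $PW^p$, and $f(0)=\lambda/z$. By (P3) and an integration by parts,
$$
\frac{m\lambda}{z}=\frac1p\int_{\mathbb R}\frac{(|\varphi|^p)'(t)}{t-z}\,dt-\lambda C(z)=\frac{C'(z)}p-\lambda C(z).
$$
Thus $C'(z)=p\lambda\,(C(z)+m/z)$, which is (3). ∎

## 3. The logarithm of $H/\varphi^p$

Define a holomorphic function $F$ on $\mathbb H$ by
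$$
\pi ip\,F(z)=\operatorname{Log}N(z)-2\operatorname{Log}(z/i)-p\sum_{j\ge1}\operatorname{Log}\big(1-z^2/\tau_j^2\big). \tag{4}
$$
The right-hand side is a branch of $\log(-H/\varphi^p)$. Lemma 3 therefore gives
$$
F'=\frac{m}{\pi^2p\,N},\qquad\text{so}\qquad \operatorname{Re}F'>0\ \text{ in }\mathbb H. \tag{5}
$$
With $\nu_j(z)=-\frac1\pi\operatorname{Arg}(1-z^2/\tau_j^2)$, we have
$$
\operatorname{Re}F=\sum_{j\ge1}\nu_j+O(1),\qquad
\operatorname{Im}F=\frac1{\pi p}\log\frac{|\varphi|^p}{|H|}, \tag{6}
$$
where the $O(1)$ term is uniform in $\mathbb H$.

We work in the quadrant
$$
Q=\{z:\ \operatorname{Re}z\ge0,\ \operatorname{Im}z>0\},
$$
where $0\le\nu_j<1$. As $z$ tends to a point of $I_n$, the number $\nu_j(z)$ tends to $1$ for $j\le n$ and to $0$ for $j>n$. Also $\operatorname{Re}N>0$ on $I_n$, by (2). Hence $F$ extends continuously to each $I_n$.

The image of $F$ is described by the integer translates of a single closed set:
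$$
K_n=\Big\{n+\frac1p+\frac{\operatorname{Log}s}{\pi ip}:\ \operatorname{Re}s\ge1\Big\},\qquad n\in\mathbb Z .
$$
The boundary $\partial K_n$ corresponds to the line $\operatorname{Re}s=1$, and
$$
K_n\subset\Big\{w:\ n+\frac1{2p}<\operatorname{Re}w<n+\frac3{2p},\ \ \operatorname{Im}w\le0\Big\}. \tag{7}
$$

**Lemma 4.**

(a) *$\operatorname{Re}F$ is nonnegative on $Q$, is bounded on bounded subsets of $Q$, and vanishes on the positive imaginary axis. Also $\operatorname{Im}F(iy)/\log y\to+\infty$ as $y\to+\infty$.*

(b) *On each $I_n$, $n\ge0$, we have*
$$
F(x)=n+\frac1p+\frac{\operatorname{Log}(1+ih(x))}{\pi ip},
$$
*where the real function $h$ increases continuously from $-\infty$ to $+\infty$. In particular, $F(I_n)=\partial K_n$.*

(c) *There is $R>0$ such that $F(z)\notin\bigcup_{n\in\mathbb Z}K_n$ whenever $z\in Q$ and $|z|\ge R$.*

*Proof.* (a) On the imaginary axis all the logarithms in (4) are real, so $\operatorname{Re}F=0$ there. By (5), $\operatorname{Re}F$ increases along horizontal lines, so it is nonnegative on $Q$. Boundedness on bounded sets follows from (6) and $\sum_{j\ge1}\tau_j^{-2}<\infty$. The last claim also follows from (6): we have $|H(iy)|\le m/y$, while $\varphi(iy)=\prod(1+y^2/\tau_j^2)$ grows faster than any power of $y$.

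(b) By (2), on $I_n$ we may write $H/|\varphi|^p=1+ih$ with $h$ real. Taking boundary values in (4) gives
$$
\pi ip\,F=\operatorname{Log}(1+ih)+\pi i+\pi ipn,
$$
which is the stated formula. The right-hand side of (3) extends continuously to $I_n$, so (3) holds on $I_n$ as well. There it says that
$$
h'(x)=\frac{m}{\pi x^2|\varphi(x)|^p}.
$$
This is positive. Since $p\ge1$, its integral diverges at both ends of $I_n$.

(c) First let $n\ge0$. For $z\in Q$ and $x\in I_n$, (5) gives
$$
\operatorname{Re}\frac{F(z)-F(x)}{z-x}=\int_0^1\operatorname{Re}F'\big(x+t(z-x)\big)\,dt>0 .
$$
So the connected set $F(Q)$ does not meet $F(I_n)=\partial K_n$. It contains the purely imaginary point $F(i)$, which lies outside $K_n$ by (7). Hence $F(Q)\cap K_n=\emptyset$.

For $n<0$, by (7), it suffices to show that every sufficiently large $z\in Q$ satisfies $\operatorname{Im}F(z)>0$ or $\operatorname{Re}F(z)\ge\frac12$. We use (6) in two sectors.

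* If $\operatorname{Arg}z\ge\pi/4$, then $\operatorname{Re}z^2\le0$, so $|\varphi(z)|\ge1$. In this sector $H(z)\to0$ as $z\to\infty$. Thus $\operatorname{Im}F(z)>0$ for large $z$.
* If $\operatorname{Arg}z\le\pi/4$ and $\tau_j\le|z|$, write $z^2/\tau_j^2=\sigma+i\eta$. Then $\sigma\ge0$, $\eta>0$ and $\sigma+\eta\ge1$. The inequality $\eta\ge1-\sigma$ gives $\nu_j(z)\ge\frac14$. All the other $\nu_j(z)$ are nonnegative, so $\operatorname{Re}F(z)\to+\infty$ as $z\to\infty$ in this sector. ∎

## 4. The phase function

The map $w\mapsto e^{2\pi i(w-1/p)}$ sends each $K_n$ onto
$$
E=\{s^{2/p}:\operatorname{Re}s\ge1\}=\big\{re^{i\beta}:\ |\beta|<\pi/p,\ \ r^{p/2}\cos(p\beta/2)\ge1\big\},
$$
and $\bigcup_{n\in\mathbb Z}K_n$ is the full preimage of $E$. Put $D=\mathbb C\setminus E$. Since $p\ge1$, this is a Jordan domain in the sphere, bounded by $\infty$ and the curve
$$
\Gamma=\{(1+it)^{2/p}:t\in\mathbb R\}.
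$$
The domain $D$ is symmetric about the real axis, and $D\cap\mathbb R=(-\infty,1)$.

Let $g:D\to\mathbb D$ be the Riemann map with $g(0)=0$ and $g'(0)>0$. By Carathéodory's theorem it extends to a homeomorphism of $D\cup\Gamma\cup\{\infty\}$ onto $\overline{\mathbb D}$. By uniqueness, $g$ commutes with complex conjugation. Being injective with $g'(0)>0$, it therefore maps $(-\infty,1]$ increasingly onto $(-1,1]$ and preserves the sign of the imaginary part. Consequently
$$
g(\infty)=-1,\qquad g(w)/w\notin(-\infty,0]\quad\text{for }w\in D\cup\Gamma,
$$
where the quotient at $w=0$ means $g'(0)$. So the function
$$
\psi(w)=\frac1{2\pi i}\operatorname{Log}\frac{g(w)}{w}
$$
is holomorphic in $D$ and continuous on $D\cup\Gamma$. It satisfies
$$
|\operatorname{Re}\psi|<\tfrac12,\qquad \operatorname{Re}\psi(w)=O(|w|)\quad(w\to0), \tag{8}
$$
the second estimate because $g'(0)>0$.

Fix $R$ as in Lemma 4(c), different from all the $\tau_n$, and put
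$$
W=\{z:\ \operatorname{Re}z\ge0,\ |z|\ge R\}.
$$

**Proposition 5.** *There is a function $\theta$, continuous on $W$ and holomorphic in its interior, with $\theta(\bar z)=\overline{\theta(z)}$, such that*

(i) *$\operatorname{Re}\theta\ge-\frac12$ on $W$;*

(ii) *$\operatorname{Re}\theta(iy)=O(|y|^{-A})$ as $|y|\to\infty$, for every $A>0$;*

(iii) *$\theta(\tau_n)=c_n$ whenever $\tau_n>R$.*

*Proof.* For $z\in W\setminus\{\tau_1,\tau_2,\dots\}$ with $\operatorname{Im}z\ge0$, put
$$
q(z)=e^{2\pi i(F(z)-1/p)}.
$$
By Lemma 4(c), $q(z)\in D$ when $\operatorname{Im}z>0$. By Lemma 4(b), $q(x)=(1+ih(x))^{2/p}\in\Gamma$ when $x$ is real. We may therefore define
$$
\theta(z)=F(z)+\psi(q(z)),\qquad\text{so that}\qquad e^{2\pi i(\theta(z)-1/p)}=g(q(z)). \tag{9}
$$

Since $|g|=1$ on $\Gamma$, the function $\theta$ is real at real points. Schwarz reflection extends it to $W\setminus\{\tau_1,\tau_2,\dots\}$. By Lemma 4(a) and (8), $\operatorname{Re}\theta$ is bounded near each $\tau_n>R$, so these isolated singularities are removable.

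Property (i) follows from $\operatorname{Re}F\ge0$ and (8). For $y\ge R$ we have $\operatorname{Re}F(iy)=0$, and hence
$$
\operatorname{Re}\theta(iy)=\operatorname{Re}\psi(q(iy)),\qquad q(iy)=e^{-2\pi i/p}\,e^{-2\pi\operatorname{Im}F(iy)}. \tag{10}
$$
So (ii) follows from Lemma 4(a), (8) and symmetry.

To prove (iii), put $d=\theta(\tau_n)-n-\frac1p$, a real number, and let $x\downarrow\tau_n$. By Lemma 4(b), $h(x)\to-\infty$. Thus $q(x)\to\infty$ and $\operatorname{Re}F(x)\to n+\frac1p-\frac1{2p}$. Now (9) and (8) give
$$
e^{2\pi id}=g(\infty)=-1,\qquad \Big|d+\frac1{2p}\Big|\le\frac12 .
$$
Hence $d\in\frac12+\mathbb Z$ and $-1\le d<\frac12$, which forces $d=-\frac12$. ∎

*Example.* For $p=2$ one finds $q(z)=1-i\cot\pi z$, $D=\{\operatorname{Re}w<1\}$ and $g(w)=w/(2-w)$. Then $g(q(z))=-e^{2\pi iz}$ and $\theta(z)=z$.

## 5. Proof of Theorem 1

**Expansion of $\theta$.** The Joukowski map $J(z)=z-R^2/z$ is a homeomorphism of $W$ onto the closed right half-plane, conformal in the interior. Put
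$$
u=\operatorname{Re}\theta\circ J^{-1}.
$$
By Proposition 5(i), the representation (1) holds for $u$, with some $\alpha\ge0$. By Proposition 5(ii), all the moments
$$
\mu_k=\frac1\pi\int_{\mathbb R}t^{2k}u(it)\,dt
$$
converge absolutely. For $\xi>0$ and $t\in\mathbb R$,
$$
\bigg|\frac{\xi}{\xi^2+t^2}-\sum_{k=0}^M\frac{(-1)^kt^{2k}}{\xi^{2k+1}}\bigg|\le\frac{t^{2M+2}}{\xi^{2M+3}} .
$$
Inserting this in (1) gives
$$
u(\xi)=\alpha\xi+\sum_{k=0}^M\frac{(-1)^k\mu_k}{\xi^{2k+1}}+O(\xi^{-2M-3}). \tag{11}
$$
For real $x>R$ we have $\theta(x)=u(x-R^2/x)$. Odd powers of $x-R^2/x$ expand at infinity in odd powers of $x$. So there are real numbers $b_0,b_1,\dots$ such that, for every $M$,
$$
\theta(x)=\alpha x+\sum_{k=0}^M\frac{b_k}{x^{2k+1}}+O(x^{-2M-3}),\qquad x\to+\infty. \tag{12}
$$

**The value of $\alpha$.** Proposition 5(iii) and (12) give $c_n=\alpha\tau_n+o(1)$. Hence $\alpha>0$ and $\tau_n\sim n/\alpha$. Compare
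$$
\max_{|z|=r}|\varphi(z)|=\prod_{n\ge1}\Big(1+\frac{r^2}{\tau_n^2}\Big)
\qquad\text{with}\qquad
\frac{\sinh\pi\beta r}{\pi\beta r}=\prod_{n\ge1}\Big(1+\frac{\beta^2r^2}{n^2}\Big),
$$
for $\beta$ slightly smaller and slightly larger than $\alpha$. This shows that $\varphi$ has type $\pi\alpha$. By (P2), $\alpha=1$.

**Inversion.** Fix $M$ and let $P(x)=x+\sum_{k=0}^Mb_kx^{-2k-1}$. Since $\tau_n\sim c_n$, Proposition 5(iii) and (12) give
$$
P(\tau_n)=c_n+O(c_n^{-2M-3}).
$$
The rational function $P$ is odd, has real coefficients, and is univalent near $\infty$. Its local inverse is therefore a convergent series
$$
P^{-1}(c)=c+\sum_{k\ge0}a_k^{(M)}c^{-2k-1}
$$
with real coefficients, and its derivative is bounded near $\infty$. Applying $P^{-1}$ for large $n$, we obtain
$$
\tau_n=P^{-1}(c_n)+O(c_n^{-2M-3})=c_n+\sum_{k=0}^M\frac{a_k^{(M)}}{c_n^{2k+1}}+O(c_n^{-2M-3}).
$$
The finitely many remaining $n$ are absorbed in the constant. The coefficients of an asymptotic expansion are unique, so $a_k=a_k^{(M)}$ does not depend on $M\ge k$. This proves Theorem 1. ∎

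## 6. A complement: proof of Theorem 2

By Section 5, the formal series $c+\sum a_kc^{-2k-1}$ is the compositional inverse of $U\circ J$, where
$$
U(\xi)=\xi+\sum_{k\ge0}(-1)^k\mu_k\xi^{-2k-1}.
$$
Composition and inversion of such series preserve convergence near $\infty$. So the series in Theorem 2 has positive radius of convergence if and only if the sequence $|\mu_k|^{1/k}$ is bounded.

Put $\omega=e^{-2\pi i/p}$ and $\rho(r)=\operatorname{Re}\psi(\omega r)$. The function $\rho$ is real-analytic near $r=0$. By (10), for large $|t|$ we have $u(it)=\rho(r(t))$, where $r(t)>0$ and $r(t)\to0$ as $|t|\to\infty$. Note that $\omega$ is real exactly when $p\in\{1,2\}$.

Suppose that $\omega$ is real. Then $\rho$ vanishes near $0$, so $t\mapsto u(it)$ has compact support and $|\mu_k|^{1/k}$ is bounded.

Suppose now that $\omega$ is not real. We claim that $\rho$ does not vanish identically near $0$. If it did, the Riemann map $w\mapsto\bar\omega g(\omega w)$ of $\bar\omega D$ would be real for small real $w$. Its inverse would then have real Taylor coefficients, so $\bar\omega D$ would be symmetric about the real axis. This is impossible, because the unique point of its complement $\bar\omega E$ closest to the origin is the non-real point $\bar\omega$.

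Thus $\rho(r)$ is nonzero and of constant sign for small $r>0$. The same then holds for $u(it)$ when $|t|\ge T$, for some $T>0$. For every $L>T$,
$$
\pi|\mu_k|\ge L^{2k}\int_{|t|\ge L}|u(it)|\,dt-T^{2k}\int_{|t|\le T}|u(it)|\,dt,
$$
and the first integral is positive. Hence $\liminf_{k\to\infty}|\mu_k|^{1/k}\ge L^2$ for every $L>T$, and the series diverges. ∎
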